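\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vect}{\mathcal{V}ect}
\newcommand{\svect}{\mathcal{SV}ect}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
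\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}

\title{Classification of braided $\Zt$-extensions of Hopf algebra module categories by their base categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov and Runkel attach a $\Zt$-graded braided category $\Rep_\Sc(H)+\Sc$ to a Hopf algebra $H$ in a symmetric category $\Sc$ together with a solution of a system of non-linear equations. We prove that their construction is exhaustive. In characteristic zero and for $\Sc$ of moderate growth, we then show that every solution is, in a unique way, the semidirect product of a semisimple solution with an algebra of symplectic fermions.

This yields the complete list of non-degenerate categories of this form. It also yields a group-theoretic classification of all $\Zt$-graded braided finite tensor categories whose odd component is the category of vector spaces.
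\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sc$ be a symmetric tensor category over an algebraically closed field of characteristic zero. We are concerned with $\Zt$-graded tensor categories $\Cc=\Cc_0+\Cc_1$ over $\Sc$ whose odd component is a copy of $\Sc$. Davydov and Runkel \cite{DR1} build such categories from self-dual Hopf algebras $H$ in $\Sc$. They postulate a form for the associator and the braiding, and translate the pentagon and hexagon axioms into equations for a cointegral $\lambda$ and an element $\sigma$ of $H$. Their work leaves two questions open. Does the postulated form lose any categories? And what are the solutions of the equations?

\medskip

Our first main result is that nothing is lost. If $\Cc_1$ is generated over $\Sc$ by a self-dual object, then equivalence classes of monoidal, respectively braided, extensions are in bijection with isomorphism classes of the Hopf-algebraic data of \cite{DR1} (Theorem \ref{thm:1}). A converse of this kind was announced in \cite{DR1}, but to our knowledge it has not appeared.

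\medskip

The second and principal result concerns the solutions in the braided case (Theorem \ref{thm:2}). We prove that always
$$
 H=\Sym(V)\rtimes H_0\ ,\qquad \sigma=\sigma_0\,\exp\big(\tfrac12\hat C\big)\ ,
$$
where $(H_0,\sigma_0)$ is a semisimple solution, $V$ is an odd transparent $H_0$-module, and $\hat C$ is the quadratic element of a symplectic structure on $V$. The decomposition is unique, and we determine exactly which $V$ occur. Symplectic fermions, which enter \cite{DR1} as a motivating example, are therefore the only source of non-semisimplicity. The key observation is that the presence of $\Cc_1$ forces the double braidings in $\Cc_0$ to commute with one another.

\medskip

Two classifications follow. The non-degenerate extensions, over all base categories of moderate growth, form four explicit families (Corollary \ref{cor:nondeg}). For $\Sc=\vect$, all braided extensions are described by finite $2$-groups and their symplectic representations (Corollary \ref{cor:vect}). For $\Sc=\vect$ the case of pointed $\Cc_0$ had been treated before: by Siehler \cite{Si} for fusion categories and by Sebbag \cite{Se} for non-semisimple ones. We make no assumption on $\Cc_0$.

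\medskip

Section \ref{sec:2} recalls the construction and states the results. Theorem \ref{thm:1} is proved in Section \ref{sec:3}. Section \ref{sec:4} studies commuting double braidings, and Section \ref{sec:5} uses them to prove Theorem \ref{thm:2}. The two classifications are worked out in Section \ref{sec:6}.

\section{Conventions and main results}\label{sec:2}

\subsection{Hopf-algebraic data}

\begin{notation}
The field $k$ is algebraically closed of characteristic zero, and $\zeta\in k$ is a fixed primitive eighth root of unity. Tensor categories are understood as in \cite{EGNO}; in particular they are abelian and rigid. In a braided tensor category $\Bc$ we write $M_{Y,Z}=c_{Z,Y}\circ c_{Y,Z}$ for the monodromy. An object $Y$ is \emph{transparent} if $M_{Y,Z}=\id$ for all $Z$. Such objects form the symmetric centre $\Bc'$, and $\Bc$ is \emph{non-degenerate} if $\Bc'=\vect$.

We fix a symmetric tensor category $\Sc$. Hopf algebras in $\Sc$ have invertible antipode $S$. An \emph{element} of $H^{\ot r}$ is a morphism $\one\to H^{\ot r}$. Formulas in Sweedler notation stand for morphisms in $\Sc$, with the symmetry inserted wherever factors are reordered. An element $x=x^{(1)}\ot x^{(2)}$ of $H\ot H$ is \emph{non-degenerate} if the induced morphism $f_x:H^*\to H$ is invertible. An \emph{R-matrix} is an invertible element $R$ with $R\,\Delta(h)=\Delta^{\rm cop}(h)R$, $(\Delta\ot\id)R=R_{13}R_{23}$ and $(\id\ot\Delta)R=R_{13}R_{12}$.
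\end{notation}

We use three standard results.
\begin{itemize}
\item A symmetric tensor category of moderate growth has a symmetric fibre functor to $\svect$. A finite one is the category $\Rep(G\ltimes\mathfrak n,z)$ of representations of a finite supergroup on which a given central element $z\in G$, $z^2=1$, acts as the parity. It has the \emph{Chevalley property}: tensor products of semisimple objects are semisimple \cite{De,AEG}.
\item A finite-dimensional cocommutative Hopf superalgebra is the semidirect product of the exterior algebra on its primitive elements, which are odd, with a group algebra (Kostant's theorem, see \cite{AEG}).
\item A finite-dimensional Hopf algebra over $k$ is semisimple iff its dual is semisimple iff $S^2=\id$ \cite{LR}.
\end{itemize}

Let $H$ be a Hopf algebra in $\Sc$ and let $F:\Rep_\Sc(H)\to\Sc$ be the forgetful functor. Put $\Cc_0=\Rep_\Sc(H)$ and $\Cc_1=\Sc$. We use $Y,Z,T$ for objects of $\Cc_0$ and $W,W',W''$ for objects of $\Cc_1$, and we write $X$ for $\one\in\Sc$ regarded as an object of $\Cc_1$. The tensor product of $\Cc_0$ is extended by
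\begin{equation}\label{eq:tensor}
 Y\ot_\Cc W=F(Y)\ot W\ ,\quad W\ot_\Cc Y=W\ot F(Y)\ ,\quad W\ot_\Cc W'=H\ot W\ot W'\ .
\end{equation}
The ansatz of \cite{DR1} for the associator depends on elements $\gamma,\delta$ of $H\ot H$ and on a morphism $\phi:H\to H$. Its non-identity components are
\begin{equation}\label{eq:assoc}
\begin{aligned}
 \alpha_{Y,W,Z}&:\ y\ot w\ot z\mapsto \gamma^{(1)}y\ot w\ot\gamma^{(2)}z\ ,\\
 \alpha_{Y,W,W'}&:\ y\ot h\ot w\ot w'\mapsto h_2\ot S^{-1}(h_1)y\ot w\ot w'\ ,\\
 \alpha_{W,Y,W'}&:\ h\ot w\ot y\ot w'\mapsto h\delta^{(1)}\ot w\ot\delta^{(2)}y\ot w'\ ,\\
 \alpha_{W,W',Y}&:\ h\ot w\ot w'\ot y\mapsto h_1\ot w\ot w'\ot h_2y\ ,\\
 \alpha_{W,W',W''}&:\ w\ot h\ot w'\ot w''\mapsto\phi(h)\ot w\ot w'\ot w''\ .
\end{aligned}
\end{equation}
The ansatz for the braiding depends on a monoidal automorphism $\omega$ of $\mathrm{Id}_\Sc$ with $\omega^2=\id$ and on invertible elements $R,\sigma,\tau,\nu$:
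\begin{equation}\label{eq:braid}
\begin{aligned}
 c_{Y,Z}&:\ y\ot z\mapsto R^{(2)}z\ot R^{(1)}y\ , & c_{Y,W}&:\ y\ot w\mapsto w\ot\sigma y\ ,\\
 c_{W,Y}&:\ w\ot y\mapsto\tau\,\omega(y)\ot w\ , & c_{W,W'}&:\ h\ot w\ot w'\mapsto h\nu\ot\omega(w')\ot w\ .
\end{aligned}
\end{equation}

\begin{definition}
A \emph{monoidal datum} $(H,\gamma,\lambda)$ consists of $H$, an invertible element $\gamma$ of $H\ot H$ and a morphism $\lambda:H\to\one$ such that
\begin{itemize}
\item[M1)] $\gamma$ is a non-degenerate Hopf copairing, $(\Delta\ot\id)\gamma=\gamma_{13}\gamma_{23}$ and $(\id\ot\Delta)\gamma=\gamma_{12}\gamma_{13}$;
\item[M2)] $(\lambda\ot\id)\Delta=1\cdot\lambda$, $(\id\ot\lambda)\Delta=g\cdot\lambda$ for an element $g$, and $(\lambda\ot\lambda)\gamma^{-1}=1$;
\item[M3)] $\gamma_{21}=(\id\ot S^2\Ad_g^{-1})\gamma$.
\end{itemize}
A \emph{braided datum} $(H,\lambda,\sigma,\beta)$ for $\omega$ is a monoidal datum together with an invertible element $\sigma$ and a scalar $\beta\in k^\times$ such that, with $A=\Ad_\sigma$,
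\begin{itemize}
\item[B1)] $\gamma=(\sigma^{-1}\ot1)\,\Delta(\sigma)\,(1\ot\sigma^{-1})$;
\item[B2)] $\lambda S=\lambda A$ and $\lambda(\sigma)=\beta^2$;
\item[B3)] $A$ is a Hopf algebra isomorphism $H\to H_{\rm cop}$;
\item[B4)] $S(\sigma)=g\sigma=\sigma g^{-1}$;
\item[B5)] $(\id\ot\omega_H)\gamma^{-1}=(A\ot A^{-1})\gamma$.
\end{itemize}
Isomorphisms of data are Hopf algebra isomorphisms which preserve all entries.
\end{definition}

The following summarises Theorems 2.5 and 2.8, Propositions 3.1 and 4.1, and Section 3.6 of \cite{DR1}, in the formulation of \cite{DR2}.

\begin{theorem}[Davydov--Runkel]\label{thm:DR}
(i) Isomorphisms of the form \eqref{eq:assoc} satisfy the pentagon axiom iff $(H,\gamma,\lambda=\eps\phi)$ is a monoidal datum, $\delta=\gamma^{(1)}\ot S^2(\gamma^{(2)})g$ and $\phi(h)=S(\gamma^{(1)})\lambda(\gamma^{(2)}h)$. The resulting category $\Cc(H,\gamma,\lambda)$ is rigid, and $\eps:X\ot_\Cc X=H\to\one$ is an evaluation map.
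\\[.3em]
(ii) The maps \eqref{eq:braid} form a braiding on $\Cc(H,\gamma,\lambda)$ iff $(H,\lambda,\sigma,\beta=\eps(\nu))$ is a braided datum with copairing $\gamma$, and
\begin{equation}\label{eq:R}
 R=(\sigma\ot\sigma)\,\Delta(\sigma^{-1})\ ,\qquad\tau=\sigma\ ,\qquad\nu=\beta\sigma^{-1}\ .
\end{equation}
In this case $A^4=\id$ and $S^2=\Ad_gA^2$.
\end{theorem}

It is convenient to work with $R$ in place of $\gamma$. For any invertible element $\sigma$, define $R$ by \eqref{eq:R} and put
$$
 A=\Ad_\sigma\ ,\qquad \vartheta=\omega_HA^2\ ,\qquad Q=R_{21}R\ .
$$
Consider the conditions
\begin{itemize}
\item[C1)] $R$ is a non-degenerate R-matrix;
\item[C2)] $R_{21}^{-1}=(\id\ot\vartheta)R$;
\item[C3)] $S(\sigma)=\sigma$ and $A^4=\id$;
\item[C4)] $\lambda$ is a two-sided cointegral with $\lambda S=\lambda A=\lambda$, $(\lambda\ot\lambda)R=1$ and $\lambda(\sigma)=\beta^2\ne0$.
\end{itemize}

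\begin{lemma}\label{lem:C}
(i) Every braided datum satisfies C1) and C2).
\\
(ii) If C1) holds, then $Q=(\sigma^2\ot\sigma^2)\Delta(\sigma^{-2})$, and the two factors commute.
\\
(iii) If C1)--C4) hold, then $(H,\lambda,\sigma,\beta)$ is a braided datum with $g=1$.
\end{lemma}

\begin{proof}
Since $R\Delta(h)R^{-1}=(A\ot A)\Delta(A^{-1}h)$, the first R-matrix axiom is equivalent to B3). Assume B3) from now on. Then
\begin{equation}\label{eq:R21}
 R_{21}=(A\ot A)R=\Delta(\sigma^{-1})(\sigma\ot\sigma)\ .
\end{equation}
The second equality says that $\sigma^2\ot\sigma^2$ commutes with $\Delta(\sigma)$, and (ii) follows.

For $\gamma$ as in B1) we have $R=(A\ot\id)\gamma^{-1}$, so M1) is equivalent to the remaining requirements in C1). Applying $A\ot A^2$ to B5) and using \eqref{eq:R21} turns B5) into C2). This proves (i).

For (iii), conditions M2), B2) and B4) are now clear, and only M3) remains. Equation \eqref{eq:R21} gives $\gamma_{21}=(A^2\ot\id)\gamma$, or equivalently $\gamma_{21}=(\id\ot A^{-2})\gamma$. By Drinfeld's formula, $S^2$ is conjugation by $u=S(R^{(2)})R^{(1)}$. From $(\eps\ot\id)R=1$ we get $\eps(\sigma)=1$, and then \eqref{eq:R21} gives
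\begin{equation}\label{eq:u}
 u=S(\sigma)\sigma=\sigma^2\ .
\end{equation}
Hence $S^2=A^2=A^{-2}$.
\end{proof}

\subsection{Results}

\begin{definition}
An \emph{extension over $\Sc$} is a $\Zt$-graded tensor category $\Cc=\Cc_0+\Cc_1$ with
\begin{itemize}
\item a braided tensor functor $\Sc\to\mathcal Z(\Cc)$ whose underlying objects lie in $\Cc_0$, and
\item an object $X\cong X^*$ of $\Cc_1$ such that $U\mapsto U\ot X$ is an equivalence $\Sc\to\Cc_1$.
\end{itemize}
It is a \emph{braided extension} if $\Cc$ is braided, the half-braiding of $U\in\Sc$ is $c_{U,-}$, and $\Sc$ maps to $\Cc_0'$. Equivalences of (braided) extensions are (braided) tensor equivalences which are compatible with the functors from $\Sc$ and preserve the grading and the isomorphism class of $X$.
\end{definition}

The categories in Theorem \ref{thm:DR} are extensions: $\Sc$ embeds as the trivial modules, with half-braiding given by the symmetry of $\Sc$. An extension over $\vect$ is just a $\Zt$-graded tensor category with $\Cc_1\cong\vect$.

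\begin{theorem}\label{thm:1}
The construction of Theorem \ref{thm:DR} induces bijections
\\[.3em]
(i) from isomorphism classes of monoidal data to equivalence classes of extensions over $\Sc$;
\\[.3em]
(ii) from pairs, consisting of $\omega$ and an isomorphism class of braided data for $\omega$, to equivalence classes of braided extensions over $\Sc$.
\end{theorem}

\begin{remark}
(i) For $\Sc=\vect$ and $\Cc_0$ pointed and semisimple, this is the classification of Tambara and Yamagami \cite{TY}, with the braidings found in \cite{Si}. That reconstruction and rigidity determine the functor \eqref{eq:tensor} was pointed out in \cite{DR1,DR2}. What we add is the normal form for associator and braiding, and the injectivity.
\\[.3em]
(ii) The converse announced in \cite{DR1} also allows a non-symmetric base and an additional invertible object, which corresponds to $X^*\not\cong X$. We do not treat these two variants.
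\end{remark}

We turn to the solutions of the equations.

\begin{notation}\label{not:fibre}
In the rest of this section, and in Sections \ref{sec:5} and \ref{sec:6}, $\Sc$ has moderate growth (for instance, $\Sc$ is finite). We fix $\omega$ and a symmetric fibre functor $\Phi:\Sc\to\svect$. A braided datum is \emph{semisimple} if $\Phi(H)$ is a semisimple algebra. By self-duality and Maschke's theorem this means $\lambda(1)\neq0$, so it does not depend on $\Phi$.
\end{notation}

Let $(H_0,\lambda_0,\sigma_0,\beta_0)$ be a semisimple braided datum and let $\Ec=\Rep_\Sc(H_0)'$. This symmetric category has moderate growth, so it has a super fibre functor of its own. An object of $\Ec$ is \emph{odd} if its image under that functor is purely odd. Equivalently, its high symmetric powers in $\Ec$ vanish.

\begin{definition}
A \emph{fermionic module} over $(H_0,\lambda_0,\sigma_0,\beta_0)$ is an odd object $V\in\Ec$ on which $\sigma_0^2\,\omega_V$ acts as $-\id$, together with a non-degenerate symmetric copairing $C:\one\to V\ot V$ in $\Ec$.
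\end{definition}

The fibre of such a $V$ is a symplectic vector space, of dimension $2m$ say. The symmetric algebra $\Sym(V)$, formed in $\Ec$, is a Hopf algebra with $V$ primitive. Let $\hat C:\one\to\Sym^2(V)$ be the image of $C$ under the product. Then $\hat C^m$ spans the top degree. Let $\lambda_V:\Sym(V)\to\one$ vanish in lower degrees and satisfy $\lambda_V(\hat C^m)=m!\,(2\zeta^2)^m$. We set
\begin{equation}\label{eq:main}
 H=\Sym(V)\rtimes H_0\ ,\quad \lambda=\lambda_V\ot\lambda_0\ ,\quad \sigma=\sigma_0\exp(\tfrac12\hat C)\ ,\quad\beta=\zeta^m\beta_0\ ,
\end{equation}
where $\rtimes$ denotes bosonisation, recalled in Section \ref{sec:5.1}.

\begin{theorem}\label{thm:2}
(i) The formulas \eqref{eq:main} define a braided datum.
\\[.3em]
(ii) Every braided datum is isomorphic to one of the form \eqref{eq:main}. The semisimple datum together with its fermionic module is unique up to isomorphism.
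\\[.3em]
(iii) If $\Sc$ is a fusion category, then for every semisimple braided datum $\Rep_\Sc(H_0)$ is the equivariantisation of a pointed braided fusion category by a finite group.
\end{theorem}

In particular, every braided datum has $g=1$ and $S^4=\id$, and C1)--C4) are equivalent to the conditions of \cite{DR1}. We write $k(K)$ for the algebra of functions on a finite group $K$.

\begin{corollary}\label{cor:nondeg}
The non-degenerate braided extensions are precisely the following.
\begin{itemize}
\item[a)] $\Sc=\vect$, $H=k$ and $\beta^2=-1$. These are the two semion categories.
\item[b)] $\Sc=\vect$ and $H=\Sym(k^{0|2m})\rtimes k(\Zt)$, where the semisimple datum is that of an Ising category. There are eight for each $m\ge0$.
\item[c)] $\Sc=\svect$, $\omega$ is the parity and $H=\Sym(k^{0|2m})$. These are the symplectic fermion categories, four for each $m\ge0$.
\item[d)] $\Sc=\Rep(\Zt)$, $\omega$ is the action of the generator, $H=k(K)$ for an abelian group $K$ of odd order on which $\Zt$ acts by inversion, and $\sigma$ is a non-degenerate quadratic form. There are four for each isomorphism class of pairs $(K,\sigma)$.
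\end{itemize}
\end{corollary}

For the next statement, call a $\Zt$-graded braided fusion category $\Kc$ \emph{basic} if it is one of the four with $\Kc_0\cong\Kc_1\cong\vect$, or one of the sixteen non-degenerate ones with $\Kc_0=\svect$ \cite{Ki,DGNO}. Call an action of a finite group on $\Kc$ by graded braided autoequivalences \emph{admissible} if it is transitive on the simple objects of $\Kc_1$, and the $2$-cocycle on the stabiliser of such an object has only one irreducible projective representation.

\begin{corollary}\label{cor:vect}
Let $\Sc=\vect$.
\\[.3em]
(i) The semisimple braided extensions $\Fc$ are precisely the equivariantisations of basic categories by admissible actions. For each of them $\Fc_0=\Rep(G,z)$ with $G$ a $2$-group.
\\[.3em]
(ii) Equivalence classes of braided extensions are in bijection with equivalence classes of pairs $(\Fc,V)$, where $\Fc$ is as in (i) and $V$ is a symplectic representation of $G$ on which $z$ acts as $-1$. In particular, $\dim H=2^{\dim V}|G|$ is a power of $2$.
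\\[.3em]
(iii) A braided extension admits a ribbon structure iff it is semisimple.
\end{corollary}

\begin{remark}
(i) The closest earlier result is Sebbag's \cite{Se}. For $\Sc=\vect$ and $\Cc_0$ pointed and non-semisimple, he shows that $\Cc$ de-equivariantises, along an abelian group, to one of the non-degenerate categories of Gelaki and Sebbag \cite{GS}, and that its invertible objects form a $2$-group. In that setting he also derives the grading, which we assume. Related non-semisimple near-group categories are studied in \cite{ES}.
\\[.3em]
(ii) The categories in Corollary \ref{cor:nondeg} are known. Types b) and c) belong to the class studied in \cite{GS}, type c) is constructed in \cite{DR1}, and type d) consists of equivariantised Tambara--Yamagami categories \cite{GNN}. The new assertion is that the list is complete.
\\[.3em]
(iii) Davydov and Nikshych \cite{DN} parametrise the braided extensions of a \emph{given} $\Cc_0$ by means of its braided Picard group. Theorem \ref{thm:2} addresses the complementary problem of which $\Cc_0$ can occur. For general $\Sc$ we do not enumerate the semisimple data beyond part (iii) of that theorem.
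\end{remark}

\section{Reconstruction of $\Rep_\Sc(H)+\Sc$}\label{sec:3}

In this section we prove Theorem \ref{thm:1}. Module functors and module transformations over $\Sc$ will be called \emph{$\Sc$-linear}. In an extension, the half-braidings make the tensor product and the associator $\Sc$-linear in each variable. We identify $\Cc_1$ with $\Sc$ by means of $X$.

\subsection{From extensions to monoidal data}

\begin{proposition}\label{prop:mon}
Every extension over $\Sc$ is equivalent to one given by \eqref{eq:tensor} and \eqref{eq:assoc}.
\end{proposition}

We need one lemma, a several-variable form of an argument in \cite[Sect.\,3.5]{DR1}.

\begin{lemma}\label{lem:nat}
Let $H$ be an algebra in $\Sc$ and let $U,U'\in\Sc$. A family of morphisms
$$
 U\ot\bigotimes_{i=1}^rF(Y_i)\ot\bigotimes_{j=1}^sW_j\longrightarrow U'\ot\bigotimes_{i=1}^rF(Y_i)\ot\bigotimes_{j=1}^sW_j
$$
which is natural and $\Sc$-linear in each $H$-module $Y_i$ and each $W_j\in\Sc$ is given by a unique morphism $U\to U'\ot H^{\ot r}$, followed by the actions on the $Y_i$.
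\end{lemma}

\begin{proof}
Take $Y_i=H$, $W_j=\one$ and insert the units to obtain the morphism. By $\Sc$-linearity, this component determines the components at the free modules $H\ot F(Y_i)$ and arbitrary $W_j$. Now use naturality for the action maps $H\ot F(Y_i)\to Y_i$, and precompose with the units.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mon}]
\emph{The left action.} For $Y\in\Cc_0$, the endofunctor $Y\ot_\Cc-$ of $\Cc_1=\Sc$ is $\Sc$-linear, hence of the form $F(Y)\ot-$. The associators $\alpha_{Y,Z,W}$ make $F=-\ot_\Cc X:\Cc_0\to\Sc$ an exact faithful monoidal functor, with $\Sc$-bilinear monoidal structure. Choose an evaluation $X\ot_\Cc X\to\one$. It makes $L=-\ot_\Cc X:\Cc_1\to\Cc_0$ left adjoint to $F$.

By Beck's theorem, $\Cc_0$ is the category of modules over the $\Sc$-linear monad $FL$, that is, over an algebra $H$ in $\Sc$. Lemma \ref{lem:nat} converts the monoidal structure of $F$ into a coproduct, and the dualities give an invertible antipode. This is the usual reconstruction theorem \cite[Thm.\,3.2]{Ma1}. We may thus assume that $\Cc_0=\Rep_\Sc(H)$, that $F$ is the forgetful functor, and that $\alpha_{Y,Z,T}$ and $\alpha_{Y,Z,W}$ are identities.

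\emph{Two odd objects.} By uniqueness of adjoints, $L$ is the free module functor. The associator makes $L\dashv F$ an adjunction of left $\Cc_0$-module functors, so the module structure of $L$ is the mate of that of $F$. This says
$$
 \alpha_{Y,W,X}^{-1}:\ h\ot y\ot w\mapsto h_1y\ot h_2\ot w\ .
$$
Extending $\Sc$-linearly in the last variable, we obtain $W\ot_\Cc W'=H\ot W\ot W'$ and the second line of \eqref{eq:assoc}.

\emph{The right action.} As for the left action, $W\ot_\Cc Z=W\ot F'(Z)$ for an $\Sc$-linear functor $F':\Cc_0\to\Sc$. We compare $\alpha_{W,X,Z}:H\ot W\ot F'(Z)\to(H\ot W)\ot Z$ with the isomorphism
$$
 \psi:H\ot W\ot F(Z)\to(H\ot W)\ot Z\ ,\qquad h\ot w\ot z\mapsto h_1\ot w\ot h_2z\ .
$$
The map $f_W=\psi^{-1}\alpha_{W,X,Z}$ is $H$-linear, and $\Sc$-linear in $W$. So it has the form $h\ot w\ot z\mapsto ha\ot w\ot z'$ for a morphism $F'(Z)\to H\ot F(Z)$, written $z\mapsto a\ot z'$.

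The pentagon for $(Y,W,X,Z)$ holds for $\alpha_{-,X,Z}$, and by coassociativity it also holds for $\psi$. Hence $f$ commutes with the module structure of $L$, which means
$$
 a_1y\ot a_2\ot z'=y\ot a\ot z'\ .
$$
Take $Y=H$, $y=1$ and apply $\eps$ to the middle factor. This gives $a\ot z'=1\ot\eps(a)z'$. Thus $f_W=\id\ot\id\ot\kappa_Z$ for an $\Sc$-linear natural isomorphism $\kappa:F'\to F$.

We identify $F'$ with $F$ via $\kappa$. Then \eqref{eq:tensor} and the fourth line of \eqref{eq:assoc} hold. By coassociativity, the pentagon for $(X,W,Y,Z)$ now reads $\id_H\ot\alpha_{W,Y,Z}=\id$. So $\alpha_{W,Y,Z}=\id$.

\emph{The remaining components.} Lemma \ref{lem:nat} gives the first and the last line of \eqref{eq:assoc}. It also expresses $\alpha_{W,Y,W'}$ by a morphism $H\to H\ot H$. Since $\alpha_{W,Y,W'}$ is $H$-linear, this morphism is $h\mapsto h\delta^{(1)}\ot\delta^{(2)}$ for an element $\delta$.
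\end{proof}

\subsection{From braided extensions to braided data}

\begin{proposition}\label{prop:br}
In the form provided by Proposition \ref{prop:mon}, the braiding of a braided extension is given by \eqref{eq:braid}, for a unique $\omega$.
\end{proposition}

\begin{proof}
For $U\in\Sc$ define $\omega_U$ by $M_{U,X}=\omega_U\ot\id_X$. Since $\Sc$ is symmetric, the hexagons show that $M_{U,W}=\omega_U\ot\id_W$ for all $W\in\Cc_1$, and that $\omega$ is monoidal. They also give $M_{U,X\ot X}=\omega_U^2\ot\id$. As $U\in\Cc_0'$, we get $\omega^2=\id$.

The $\Sc$-linear structure is defined by $c_{U,-}$. So by the hexagons, $c$ is $\Sc$-linear in its first argument. In its second argument it is $\Sc$-linear up to the monodromy of $U$ with the first argument. It follows that $c_{Y,Z}$ and $c_{Y,W}$ are $\Sc$-bilinear, and that $c_{W,Y}$ and $c_{W,W'}$ become $\Sc$-bilinear after composing with $\omega_{F(Y)}$ and $\omega_{W'}$, respectively. Lemma \ref{lem:nat} and the $H$-linearity of $c_{W,W'}$ now give \eqref{eq:braid}.
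\end{proof}

\subsection{Equivalences}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Isomorphic data give equivalent extensions, by transport of structure. Surjectivity follows from Propositions \ref{prop:mon} and \ref{prop:br} together with Theorem \ref{thm:DR}.

For injectivity, note that the only choice made above was the evaluation $X\ot_\Cc X\to\one$. Since $X$ is simple, it is unique up to a scalar. Changing the scalar rescales the identification of $X\ot_\Cc X$ with $H$, which has no effect on \eqref{eq:assoc} or \eqref{eq:braid}. Hence $\omega$ and the isomorphism class of the reconstructed datum are invariants of the extension.

Finally, apply the reconstruction to a category from Theorem \ref{thm:DR}, with evaluation $\eps$. The counit of $L\dashv F$ is then the action $H\ot F(Y)\to Y$, and $\kappa=\id$. So we recover the datum we started from.
\end{proof}

\section{Commuting monodromy}\label{sec:4}

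We say that a braided tensor category has \emph{commuting monodromy} if $M_{12}=M_{Y,Z}\ot\id_T$ commutes with $M_{23}=\id_Y\ot M_{Z,T}$ for all objects $Y,Z,T$. Associators are suppressed in this section.

\subsection{Monodromy in the even component}

\begin{proposition}\label{prop:comm}
For every braided datum, $\Cc_0$ has commuting monodromy. Equivalently, $Q_{12}Q_{23}=Q_{23}Q_{12}$.
\end{proposition}

\begin{proof}
By C2) we have $Q=(\id\ot\vartheta)(R^{-1})\cdot R$. As $\vartheta^2=\id$, this gives $(\id\ot\vartheta)Q=Q^{-1}$. From \eqref{eq:braid},
\begin{equation}\label{eq:mixed}
 M_{Z,W}=\sigma^2\omega_Z\ot\id_W\qquad\text{for } Z\in\Cc_0,\ W\in\Cc_1\ .
\end{equation}
Since $M_{Y,Z}$ is the action of $Q$, it follows that conjugation by $\id_Y\ot M_{Z,W}$ inverts $M_{Y,Z}\ot\id_W$.

The hexagon axioms give
$$
 M_{Z,W\ot W'}=(M_{Z,W}\ot\id)\circ\big[(\id\ot c_{W',W})(M_{Z,W'}\ot\id)(\id\ot c_{W',W})^{-1}\big]\ .
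$$
On $Y\ot Z\ot W\ot W'$, the braiding of $W$ with $W'$ commutes with $M_{Y,Z}$. So conjugation by either of the two factors inverts $M_{Y,Z}\ot\id$, and their product commutes with it. This proves the claim for $T=W\ot_\Cc W'$. Every $T\in\Cc_0$ is a quotient of $H\ot F(T)=X\ot_\Cc F(T)$, so the general case follows by naturality.
\end{proof}

\subsection{The Chevalley property}

Let $M=M^sM^u$ be the Jordan decomposition into a semisimple and a unipotent factor. Both factors are natural in both arguments.

\begin{proposition}\label{prop:chev}
Let $\Bc$ be a braided tensor category with commuting monodromy.
\\[.3em]
(i) The family $c'=c\circ\exp(-\frac12\log M^u)$ is a braiding on $\Bc$, with monodromy $M^s$.
\\[.3em]
(ii) If $\Bc$ is finite, then it has the Chevalley property.
\\[.3em]
(iii) If $\Bc$ is fusion and $M=M^s$, then $\Bc$ is an equivariantisation of a pointed braided fusion category.
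\end{proposition}

The idea of removing a unipotent monodromy comes from Etingof and Gelaki \cite{EG}, who follow Drinfeld. They assume that $M=\id$ on pairs of simple objects, and they also change the associator. Part (iii) is related to the theorem of Rowell and Wang \cite{RW} that non-invertible anyons have non-abelian statistics.

\begin{proof}[Proof of part (i)]
On $Y\ot Z\ot T$ we have $M_{Y,Z\ot T}=M_{12}M_{13}$, where
$$
 M_{13}=(c_{Y,Z}\ot\id)^{-1}(\id\ot M_{Y,T})(c_{Y,Z}\ot\id)\ .
$$
The full twist $M_{12}M_{13}M_{23}=M_{Y\ot Z,T}M_{12}$ commutes with $M_{12}$ by naturality. Hence $M_{13}$ commutes with $M_{12}$. For $\ell=\log M^u$ we obtain $\ell_{Y,Z\ot T}=\ell_{12}+\ell_{13}$, with commuting summands. Therefore
$$
 c'_{Y,Z\ot T}=(\id\ot c_{Y,T})(c_{Y,Z}\ot\id)\,e^{-\ell_{13}/2}e^{-\ell_{12}/2}=(\id\ot c'_{Y,T})(c'_{Y,Z}\ot\id)\ .
$$
The other hexagon is the mirror image of this one. Finally, $c$ intertwines $M_{Y,Z}$ with $M_{Z,Y}$, and so $c'_{Z,Y}c'_{Y,Z}=Me^{-\ell}=M^s$.
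\end{proof}

The braiding $c'$ again has commuting monodromy, and the Chevalley property does not involve the braiding. For the rest of the proof we may therefore assume that $\Bc$ is finite and that $M=M^s$. Write $\Bc'=\Rep(G\ltimes\mathfrak n,z)$. Its purely even objects form the category $\Rep(\bar G)$, where $\bar G=G/\langle z\rangle$.

Fix $Y\in\Bc$, and let $E=Y\ot Y^*$ with its action $\rho:E\ot Y\to Y$. The largest transparent subobject $E'\subset E$ is a subalgebra. The algebra $E'^{\ot r}$ acts factorwise on $Y^{\ot r}$, and the choice of crossings plays no role. This gives an algebra homomorphism
$$
 \Hom(\one,E'^{\ot r})\to\End(Y^{\ot r})\ ,\qquad q\mapsto[q]\ .
$$
It is injective, since it is a restriction of the isomorphism $\Hom(\one,E^{\ot r})\cong\End(Y^{\ot r})$ given by braiding and duality.

\begin{lemma}\label{lem:legs}
There are a subobject $N^s\subset E'$ lying in $\Rep(\bar G)$ and a morphism $q:\one\to N^s\ot N^s$ such that $M_{Y,Y}=[q]$.
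\end{lemma}

\begin{proof}
By rigidity, $M_{Y,Y}=(\id\ot\rho)(d\ot\id)$ for some $d:Y\to Y\ot E$. Let $J\subset E$ be the image of the mate $Y^*\ot Y\to E$ of $d$. Then $d$ factors through $Y\ot J$, and a morphism $f$ out of $J\ot P$ vanishes as soon as $(\id_Y\ot f)(d\ot\id_P)$ does.

The relation $M_{12}M_{23}=M_{23}M_{12}$ on $Y\ot Y\ot T$ thus gives the first of the following equalities on $J\ot Y\ot T$. The second is naturality:
$$
 (\rho\ot\id)(\id_J\ot M_{Y,T})=M_{Y,T}(\rho\ot\id)=(\rho\ot\id)M_{J\ot Y,T}\ .
$$
Inserting $M_{J\ot Y,T}=(\id\ot c_{T,Y})(M_{J,T}\ot\id)(\id\ot c_{Y,T})$, we find
$$
 (\rho\ot\id)(\id\ot c_{T,Y})\big((M_{J,T}-\id)\ot\id_Y\big)=0\ .
$$
The mate of $(\rho\ot\id)(\id\ot c_{T,Y})$ is the monomorphism $J\ot T\to Y\ot Y^*\ot T\cong Y\ot T\ot Y^*$. Hence $M_{J,T}=\id$ for all $T$, that is, $J\subset E'$.

Now $d$ corresponds to a morphism $J^*\ot Y\to Y$, and so to a morphism $J^*\to E$, which lands in $E'$. The composite $q:\one\to J^*\ot J\to E'\ot E'$ satisfies $[q]=M_{Y,Y}$.

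Since $M_{Y,Y}$ commutes with $c_{Y,Y}$, we have $q_{21}=q$. Commuting monodromy gives $q_{12}q_{23}=q_{23}q_{12}$. Read these two equations in the superalgebra underlying $E'$. The first says that the left and right tensor factors of $q$ span the same subspace. The second then says that this subspace generates a supercommutative subalgebra $N$, which is a subobject of $E'$.

Let $N^s$ be the span of the idempotents of $N$. These are even, are permuted by $G$, and are killed by the odd derivations in $\mathfrak n$. So $N^s$ is a subobject lying in $\Rep(\bar G)$. We have $N\ot N=(N^s\ot N^s)\oplus\mathrm{rad}(N\ot N)$, and for even elements this is the additive Jordan decomposition. Since $[q]$ is semisimple, so is $q$. Thus $q$ lies in $N^s\ot N^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chev}\,(ii) and (iii)]
Let $\Dc$ be the de-equivariantisation of $\Bc$ by $\Rep(\bar G)$ \cite[Sect.\,4]{DGNO}. It is a braided finite tensor category, $\Bc=\Dc^{\bar G}$, and the forgetful functor $\Psi:\Bc\to\Dc$ is braided. Every object of $\Dc$ is a direct summand of some $\Psi(Y)$. By the arguments of Clifford and Maschke, $Y$ is semisimple iff $\Psi(Y)$ is. For (ii) it is therefore enough to treat $\Dc$.

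The object $\Psi(N^s)$ is a sum of copies of $\one$. By Lemma \ref{lem:legs}, $M_{\Psi Y,\Psi Y}$ lies in the subalgebra $\End(\Psi Y)\ot\End(\Psi Y)$. Passing to summands, we get $M_{Z,T}\in\End(Z)\ot\End(T)$ for all $Z,T\in\Dc$. For indecomposable $Z$ and $T$ this algebra is local, so the semisimple element $M_{Z,T}$ is a scalar $b(Z,T)=b(T,Z)$.

By naturality, $b(Z,-)=b(Z',-)$ whenever there is a non-zero morphism $Z'\to Z$. Thus only finitely many functions $b(Z,-)$ occur. By the hexagons, each indecomposable summand of $Z\ot Z'$ has the function $b(Z,-)b(Z',-)$. These functions therefore form a finite abelian group $\Gamma$ which grades $\Dc$, and $b$ descends to a symmetric bicharacter on $\Gamma$.

There is a quadratic form $\chi$ on $\Gamma$ with associated bicharacter $b^{-1}$. Indeed, for generators $e_i$ of a cyclic decomposition one can take
$$
 \chi\big({\textstyle\sum_i}x_ie_i\big)=\prod_i\eta_i^{x_i^2}\prod_{i<j}b(e_i,e_j)^{-x_ix_j}\ ,
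$$
where $\eta_i^2=b(e_i,e_i)^{-1}$, and $\eta_i$ is chosen of odd order if $e_i$ has odd order. Let $\vect_\Gamma^\chi$ be the corresponding pointed braided category \cite[Sect.\,8.4]{EGNO}, with simple objects $k_a$. The subcategory $\bigoplus_a\Dc_a\boxtimes k_a$ of $\Dc\boxtimes\vect_\Gamma^\chi$ is a symmetric finite tensor category, so it has the Chevalley property. It has the same underlying abelian category and tensor product functor as $\Dc$. This proves (ii).

In case (iii), $\Dc'$ is the de-equivariantisation of $\Bc'=\Rep(G,z)$ \cite[Sect.\,4]{DGNO}, which is $\vect$ or $\svect$. For simple $Z\in\Dc$, the object $Z\ot Z^*$ has trivial degree and so lies in $\Dc'$. It does not contain the odd line, because tensoring with a transparent odd line fixes no simple object \cite[Prop.\,2.6]{ENO}. Hence $Z\ot Z^*\cong\one$, and $\Dc$ is pointed.
\end{proof}

\section{Structure of braided data}\label{sec:5}

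In this section we prove Theorem \ref{thm:2}. Notations \ref{not:fibre} are in force.

\subsection{From fermionic modules to braided data}\label{sec:5.1}

\begin{proposition}\label{prop:build}
The quadruple \eqref{eq:main} satisfies C1)--C4).
\end{proposition}

We carry out the computation under weaker hypotheses, so that it can be reused for the converse. Let $(H_0,\sigma_0)$ satisfy C1) and C2), with R-matrix $R_0$ and braiding $c^0$, and put $\Ec=\Rep_\Sc(H_0)'$.

For a Hopf algebra $B$ in $\Ec$, the bosonisation $H=B\rtimes H_0$ \cite{Ma2,Be} is the Hopf algebra in $\Sc$ on $B\ot H_0$ which contains $H_0$ as a Hopf subalgebra and satisfies
$$
 h\,b=(h_1\triangleright b)\,h_2\ ,\qquad\Delta(b)=b'R_0^{(2)}\ot R_0^{(1)}\triangleright b''\ ,\qquad\text{where }\Delta_B(b)=b'\ot b''\ .
$$
The monoidal category $\Rep_\Sc(H)$ is that of $B$-modules in $\Rep_\Sc(H_0)$. We write $\pi=\eps\ot\id:H\to H_0$ for the projection.

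A morphism $x:\one\to B\ot B$ in $\Ec$ acts on tensor products of $B$-modules as the element
$$
 \tilde x=x^{(1)}R_0^{(2)}\ot R_0^{(1)}\triangleright x^{(2)}
$$
of $H\ot H$. The map $x\mapsto\tilde x$ is an algebra homomorphism. One recovers $x$ from $\tilde x$ by applying $\id_B\ot\eps$ to the first factor.

\begin{lemma}\label{lem:bos}
Let $V\in\Ec$ be odd, $B=\Sym(V)$ and $H=B\rtimes H_0$.
\\[.3em]
(i) For invertible $x:\one\to B\ot B$ in $\Ec$, the element $R_0\tilde x$ is an R-matrix for $H$ iff $(\Delta_B\ot\id)x=x_{13}x_{23}$ and $(\id\ot\Delta_B)x=x_{13}x_{12}$.
\\[.3em]
(ii) Let $C:\one\to V\ot V$ be a symmetric copairing in $\Ec$ and let $\sigma=\sigma_0\exp(\frac12\hat C)$. Then $R=R_0\exp(-\tilde C)$, and this is an R-matrix. It is non-degenerate iff $C$ is.
\\[.3em]
Assume in addition that $C$ is non-degenerate.
\\[.3em]
(iii) The restriction of $\vartheta$ to $V\subset H$ is the action of $\sigma_0^2\,\omega_V$. Condition C2) holds for $(H,\sigma)$ iff $\vartheta|_V=-\id$.
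\\[.3em]
(iv) If $\lambda_0$ is a two-sided cointegral of $H_0$ which is invariant under $S$ and $A$, then the same is true for $\lambda=\lambda_V\ot\lambda_0$ on $H$. Moreover,
$$
 (\lambda\ot\lambda)R=(\lambda_0\ot\lambda_0)R_0\ ,\qquad\lambda(\sigma)=\zeta^{2m}\lambda_0(\sigma_0)\ .
$$
\end{lemma}

\begin{proof}
(i) Since $B$ is transparent, $c^0$ carries the action of $B^{\ot r}$ on a product of $B$-modules to the action with correspondingly permuted factors. As $B$ is cocommutative and commutative, both $c^0$ and the action of $x$ are $B$-linear. After moving $x$ past $c^0$, the hexagons for $c^0\circ\tilde x$ say that the two stated identities hold on all triple products of $B$-modules. Now take all three modules equal to $B$.

(ii) The element $\hat C$ is $H_0$-invariant and central in $B$, hence central in $H$. From
\begin{equation}\label{eq:DeltaC}
 \Delta_B(\hat C)=\hat C\ot1+2C+1\ot\hat C
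\end{equation}
we get $R=R_0\exp(-\tilde C)$. This is an R-matrix by (i), because $V$ is primitive.

The image $H_-$ of $f_R$ is a Hopf subalgebra. It contains $H_0$, since $(\pi\ot\id)R=R_0$. Hence $\tilde C=-\log(R_0^{-1}R)$ lies in $H\ot H_-$. If $C$ is non-degenerate, it follows that $V\subset H_-$, and so $H_-=H$. If $C$ is degenerate, it factors through $V'\ot V'$ for a proper subobject $V'$ of $V$ in $\Ec$. Then $H_-\subset\Sym(V')\rtimes H_0\ne H$.

(iii) We have $A=\Ad_{\sigma_0}$. By Lemma \ref{lem:C}\,(ii), $\Delta(\sigma_0^2)=Q_0^{-1}(\sigma_0^2\ot\sigma_0^2)$, and $Q_0$ acts trivially on $V\ot H_0$. Hence $\sigma_0^2v=(\sigma_0^2\triangleright v)\sigma_0^2$ in $H$, which is the first claim.

Symmetry of $C$ means $R_0\tilde C=\tilde C_{21}R_0$. Therefore
$$
 R_{21}^{-1}=(R_0)_{21}^{-1}\exp(\tilde C)\ ,\qquad(\id\ot\vartheta)R=(R_0)_{21}^{-1}\exp\big(-(\id\ot\vartheta)\tilde C\big)\ .
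$$
So C2) is equivalent to $(\id\ot\vartheta)\tilde C=-\tilde C$. The image of $f_{\tilde C}$ is $V$, so this means $\vartheta|_V=-\id$.

(iv) The fibre functor of $\Ec$ takes $(B,C)$ to the symplectic fermion algebra of \cite[Sect.\,5.2]{DR1}. It is computed there that $\lambda_V$ is a two-sided cointegral with
$$
 (\lambda_V\ot\lambda_V)\exp(-C)=1\ ,\qquad\lambda_V\big(\exp(\tfrac12\hat C)\big)=\zeta^{2m}\ .
$$
Apply $\lambda$ to either factor of $\Delta(bh)=b'R_0^{(2)}h_1\ot(R_0^{(1)}\triangleright b'')h_2$. Since $\lambda_V$ and the unit of $B$ are $H_0$-linear, $R_0$ drops out, and the result is $\lambda(bh)1$.

The maps $S$ and $A$ preserve the grading of $H$ by the degree in $V$, and both fix the central element $\hat C$. The top degree of $H$ is $\hat C^mH_0$, so $\lambda$ is invariant under $S$ and $A$. Finally, the top component of $\exp(-C)$ is a multiple of $\hat C^m\ot\hat C^m$, which is unchanged by $x\mapsto\tilde x$. The two formulas follow.
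\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:build}]
A semisimple datum has $\lambda_0(1)\ne0$, and so $g=1$ by M2). Two two-sided cointegrals $\lambda_0,\lambda_0'$ with the same non-zero value at $1$ coincide, as one sees by evaluating $(\lambda_0\ot\lambda_0')\Delta$ in two ways. Hence $\lambda_0S=\lambda_0A=\lambda_0$, and the semisimple datum satisfies C1)--C4).

Lemma \ref{lem:bos} now gives C1), C2) and C4) for $H$. For C3), note that $S$ fixes the commuting elements $\sigma_0$ and $\hat C$, and that $A^4=\vartheta^2$ is the identity on $H_0$ and on $V$.
\end{proof}

\subsection{From braided data to fermionic modules}

\begin{proposition}\label{prop:decomp}
Every braided datum $(H,\lambda,\sigma,\beta)$ is of the form \eqref{eq:main}.
\end{proposition}

We prepare the proof by two lemmas. The first uses the Chevalley property in the way familiar from the classification of triangular Hopf algebras \cite{AEG}.

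Let $\sigma=\sigma_0\,n$ be the Jordan decomposition in the finite-dimensional algebra $\Hom(\one,H)$, with $\sigma_0$ semisimple and $n$ unipotent. Put
$$
 R_0=(\sigma_0\ot\sigma_0)\Delta(\sigma_0^{-1})\ ,\qquad N=(n\ot n)\Delta(n^{-1})\ .
$$

\begin{lemma}\label{lem:split}
There are a Hopf subalgebra $H_0\subset H$ and a Hopf algebra projection $\pi:H\to H_0$ with nilpotent kernel, such that
\\[.3em]
(i) $\Phi(H_0)$ and its dual are semisimple, $\sigma_0=\pi(\sigma)$, and $n$ is central in $H$;
\\[.3em]
(ii) $(\id\ot\pi)R=R_0=(\pi\ot\id)R$, and $(H_0,\sigma_0)$ satisfies C1) and C2);
\\[.3em]
(iii) $R=R_0N$, and $R_0$ is an R-matrix for $H$.
\end{lemma}

\begin{proof}
We first apply $\Phi$ and work in $\svect$, omitting $\Phi$ from the notation. By Proposition \ref{prop:comm}, the braided finite tensor category of $H$-supermodules has commuting monodromy. By Proposition \ref{prop:chev} it has the Chevalley property. Thus the radical of $H$ is a Hopf ideal, and $\bar H=H/\mathrm{rad}(H)$ is a semisimple Hopf superalgebra. Applying \cite{LR} to the ordinary Hopf algebra $\bar H\rtimes k[\Zt]$ shows that $\bar H^*$ is semisimple as well.

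Up to reversing product or coproduct, $f_R:H^*\to H$ is a Hopf algebra isomorphism. It maps the coradical $\bar H^*$ of $H^*$ onto the coradical $H_0$ of $H$. So $H_0$ is a semisimple Hopf subalgebra of the same dimension as $\bar H$. Being semisimple, it meets $\mathrm{rad}(H)$ trivially. Hence $H=H_0\oplus\mathrm{rad}(H)$, which defines $\pi$. By construction, $(\pi\ot\id)R$ is a non-degenerate element of $H_0\ot H_0$, and so it equals $(\pi\ot\pi)R$. The same argument applies to $(\id\ot\pi)R$.

Put $s=\pi(\sigma)$. By B3), $A$ preserves the coradical, so that $A(h)=\pi A(h)=shs^{-1}$ for $h\in H_0$. Thus the unipotent element $s^{-1}\sigma\in1+\mathrm{rad}(H)$ commutes with $H_0$, and in particular with $s$. Since $A^4=\id$, the element $s^4$ is central and invertible in the semisimple algebra $H_0$. Hence $s$ is semisimple. This shows $s=\sigma_0$ and $(\pi\ot\pi)R=R_0$. Moreover, $\Ad_n$ is the unipotent part of $A$, which has finite order. So $n$ is central.

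We now return to $\Sc$. The equation $(\id\ot\pi)R=R_0$ says that $\pi=f_{R_0}f_R^{-1}$, which is a morphism in $\Sc$. We take $H_0$ to be its image. All identities found so far hold in $\Sc$, because $\Phi$ is exact and faithful. Applying $\pi$ to the R-matrix axioms and to C2) completes the proof of (i) and (ii).

For (iii), centrality of $n$ gives $R=R_0N$, and $N$ is unipotent. Apply Lemma \ref{lem:C}\,(ii) to $H$ and to $H_0$. It shows that $Q=Q_0N^2$, and that $Q_0$ is a product of commuting semisimple elements. Since $Q$ commutes with $\Delta(H)$, it commutes with $N$. So $Q=Q_0N^2$ is the Jordan decomposition of $Q$. By Proposition \ref{prop:chev}\,(i), $RN^{-1}=R_0$ is an R-matrix.
\end{proof}

\begin{lemma}\label{lem:ext}
We have $H=\Sym(V)\rtimes H_0$ for an odd object $V$ of $\Ec=\Rep_\Sc(H_0)'$.
\end{lemma}

\begin{proof}
Let $B\subset H$ be the subobject defined by $b_1\ot\pi(b_2)=b\ot1$. By Radford's theorem \cite{Ra,Be}, $B$ is a Hopf algebra in Yetter--Drinfeld modules over $H_0$, with the adjoint action and the coaction $b\mapsto\pi(b_1)\ot b_2$, and $H$ is the biproduct of $B$ and $H_0$.

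Let $P$ be an R-matrix for $H$ which lies in $H_0\ot H_0$. Apply $\pi\ot\id$ to the identity $\Delta(b)=P_{21}\Delta^{\rm cop}(b)P_{21}^{-1}$. This gives
$$
 \pi(b_1)\ot b_2=P_{21}(1\ot b)P_{21}^{-1}=P^{(2)}\ot P^{(1)}\triangleright b\ .
$$
By Lemma \ref{lem:split}\,(iii) we may take both $P=R_0$ and $P=(R_0)_{21}^{-1}$. So the Yetter--Drinfeld braiding $B\ot Y\to Y\ot B$ equals both $c^0_{B,Y}$ and $(c^0_{Y,B})^{-1}$. Hence $B$ is a Hopf algebra in $\Ec$, and $H$ is its bosonisation.

Since $R_0$ is an R-matrix for $H$, the map $c^0_{B,B}$ is $B$-linear. Evaluating on $1\ot1$ shows that $B$ is cocommutative. Its augmentation ideal lies in $\ker\pi$ and is therefore nilpotent. Now apply the fibre functor of $\Ec$ and Kostant's theorem. The group algebra factor must be trivial, so the primitive part $V$ of $B$ is odd and $B=\Sym(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
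By Lemma \ref{lem:split} we have $(\id\ot\pi)N=1\ot1$ and $\pi(n)=1$. Thus $n$ lies in $B$. Being central, it is a morphism $\one\to B$ in $\Ec$. Put $\ell=\log n$ and
$$
 C=\Delta_B(\ell)-\ell\ot1-1\ot\ell\ .
$$
Then $C$ is symmetric and $N=\exp(-\tilde C)$.

As $R_0N$ is an R-matrix, we may take logarithms in Lemma \ref{lem:bos}\,(i). This shows that $C$ is primitive in both factors, so it factors through $V\ot V$. By \eqref{eq:DeltaC}, $\ell-\frac12\hat C$ is primitive. It is thus a morphism $\one\to V$ in $\Ec$, and it vanishes because $V$ is odd. We conclude that $\sigma=\sigma_0\exp(\frac12\hat C)$. By Lemma \ref{lem:bos}\,(ii) and (iii), $C$ is non-degenerate and $\sigma_0^2\,\omega_V$ acts as $-\id$.

Since $\Phi(H_0)^*$ is semisimple, $\Phi(H_0)$ has a unique right cointegral $\lambda_1$ with $\lambda_1(1)=1$. It is two-sided and invariant under $S$ and $A$. It comes from $\Sc$: the right cointegrals form a subobject of $H_0^*$, and evaluation at the unit maps this subobject isomorphically onto $\one$.

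By Lemma \ref{lem:bos}\,(iv), $\lambda_V\ot\lambda_1$ is a non-zero two-sided cointegral of $H$. Right cointegrals are unique up to a scalar, so $\lambda=\lambda_V\ot\lambda_0$ for a multiple $\lambda_0$ of $\lambda_1$. In particular $g=1$. Applying $\pi$ to B4) and to $A^4=\id$ gives C3) for $H_0$. The formulas in Lemma \ref{lem:bos}\,(iv) give C4), with $\beta_0=\zeta^{-m}\beta$. By Lemma \ref{lem:C}\,(iii), $(H_0,\lambda_0,\sigma_0,\beta_0)$ is a semisimple braided datum, and $(V,C)$ is a fermionic module over it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (i) follows from Proposition \ref{prop:build} and Lemma \ref{lem:C}\,(iii). Existence in part (ii) is Proposition \ref{prop:decomp}.

For uniqueness, consider any presentation \eqref{eq:main}. The element $\sigma_0$ is semisimple, since $\sigma_0^4$ is central and invertible in $H_0$. The element $\exp(\frac12\hat C)$ is central and unipotent. So both are determined by $\sigma$. They determine $R_0$ and the projection $\pi=f_{R_0}f_R^{-1}$. This in turn determines $H_0$, $B$ and $V$, then $C$ by \eqref{eq:DeltaC}, and finally $\lambda_0$ and $\beta_0$.

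For (iii), write $\Sc=\Rep(G,z)$. Then $\Rep_\Sc(H_0)$ is the category of modules over the semisimple algebra $\Phi(H_0)\rtimes k[G]$, so it is fusion. Its monodromy is commuting by Proposition \ref{prop:comm} and semisimple by Lemma \ref{lem:C}\,(ii). Now apply Proposition \ref{prop:chev}\,(iii).
\end{proof}

\section{Examples}\label{sec:6}

By Theorems \ref{thm:1} and \ref{thm:2}, we may assume that a braided extension $\Cc$ is given by \eqref{eq:main}. As before, $\Ec=\Rep_\Sc(H_0)'$.

\subsection{Transparent objects}

\begin{lemma}\label{lem:transp}
(i) Pulling back along $\pi$ identifies $\Ec$ with $\Cc_0'$. The maps $p_Y=\sigma^2\omega_Y$ form a monoidal automorphism of $\mathrm{Id}_\Ec$ with $p^2=\id$. An object of $\Cc_0$ is transparent in $\Cc$ iff it lies in $\Ec$ and $p_Y=\id$.
\\[.3em]
(ii) If $\Sc=\vect$, or if $\Sc=\svect$ and $\omega$ is the parity, then $\vartheta|_{H_0}=\id$ and $\Ec=\Rep_\Sc(H_0)$.
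\\[.3em]
(iii) If $\Sc=\vect$ and $\Ec=\Rep(G,z)$, then $p=z$.
\end{lemma}

\begin{proof}
(i) By C2) and non-degeneracy of $R$, a module $Y$ lies in $\Cc_0'$ iff $\vartheta(h)$ and $h$ act on it in the same way. The same criterion holds for $H_0$. As $\vartheta|_V=-\id$, we get $\Cc_0'=\Ec$. The criterion also says that $p_Y$ is a module map. By \eqref{eq:mixed}, $M_{Y,W}=p_Y\ot\id_W$. The remaining claims follow as in the proof of Proposition \ref{prop:br}.

(ii) By \cite{LR}, the antipode of $H_0\rtimes k[\Zt]$ is an involution. This means that $S^2$ is the parity on $H_0$, that is, $S^2=\omega_{H_0}$. Since $S^2=A^2$, we obtain $\vartheta|_{H_0}=\id$. Then $Q_0=1\ot1$ by C2).

(iii) By \eqref{eq:u}, $p$ is the action of the Drinfeld element. Its trace on a simple module is the categorical dimension, whose sign is the eigenvalue of $z$.
\end{proof}

\subsection{Non-degenerate extensions}

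\begin{proof}[Proof of Corollary \ref{cor:nondeg}]
Let $\Cc$ be non-degenerate. The eigenvalues of $p$ grade $\Ec$ by $\Zt$, and by Lemma \ref{lem:transp}\,(i) the trivial component is $\vect$. So $\Ec$ is $\vect$, $\svect$ or $\Rep(\Zt)$, with $p\neq\id$ in the last two cases. Furthermore $\Sc\subset\Ec$ and $p|_\Sc=\omega$.

Let $\Sc=\vect$. By Lemma \ref{lem:transp}\,(ii) and (iii), $\Rep(H_0)=\Ec$ is $\vect$ or $\svect$. In the first case $V=0$, $H=k$ and $M_{X,X}=\beta^2$, which gives a). In the second case $H_0=k(\Zt)$, which carries exactly the eight Ising data \cite[Sect.\,5.1]{DR1}. Each of them has one fermionic module for each $m$, up to isomorphism. This is b).

Let $\Sc=\svect$. Then $\Ec=\Sc$ and $\omega$ is the parity, so $H_0=\one$ by Lemma \ref{lem:transp}\,(ii). There are four choices of $(\lambda_0,\beta_0)$. This is c).

Let $\Sc=\Rep(\Zt)$. Then $\Ec=\Sc$ has no non-zero odd objects, and so $H=H_0$. Regard $H$ as an ordinary quasi-triangular Hopf algebra. A transparent $H$-module induces to an object of $\Cc_0'=\Sc$, so $H$ acts trivially on it. Thus $\Rep(H)$ is a non-degenerate braided fusion category, which means that $Q$ is non-degenerate \cite[Sect.\,8.20]{EGNO}.

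The relation $Q_{12}Q_{23}=Q_{23}Q_{12}$ now says that $H$ is commutative. By self-duality, $H=k(K)$ with $K$ abelian. Condition B5) becomes $\omega_H=S$. Conditions M1), B1) and B4) say that $\sigma$ is a non-degenerate quadratic form. Finally, $Q=\gamma^{-2}$ is non-degenerate iff $|K|$ is odd. Conversely, every such pair $(K,\sigma)$ gives four data: $\lambda$ is $\pm|K|^{-1/2}$ times the sum over $K$, and $\beta$ is a square root of the non-zero Gauss sum $\lambda(\sigma)$. This is d).

It remains to check non-degeneracy, which is clear for a). In cases b)--d), $\Ec$ is semisimple with exactly one simple object besides $\one$, and $p=-1$ on it. So neither this object nor any non-zero object of $\Cc_1$ is transparent in $\Cc$.
\end{proof}

\subsection{Extensions by vector spaces}

\begin{proof}[Proof of Corollary \ref{cor:vect}]
(i) Let $\Fc$ be a semisimple braided extension. By Lemma \ref{lem:transp}, $\Fc_0=\Rep(G,z)$, and $\Rep(\bar G)$ is transparent in $\Fc$, where $\bar G=G/\langle z\rangle$. So $\Fc=\Kc^{\bar G}$ for a faithfully graded braided fusion category $\Kc$. If $z=1$, then $\Kc_0=\vect$. Otherwise $\Kc_0=\svect$, and the odd line has monodromy $-1$ with $\Kc_1$, so that $\Kc$ is non-degenerate. In both cases $\Kc$ is basic.

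Simple objects of an equivariantisation correspond to orbits of simple objects, together with irreducible projective representations of the stabiliser. Hence, for any finite group acting on a basic $\Kc$, the odd component of the equivariantisation is $\vect$ iff the action is admissible.

To see that $G$ is a $2$-group, let $x\in\Kc_1$ be simple. Its stabiliser $G_x$ has index at most two in $\bar G$. Let $\xi$ be the cocycle on $G_x$, and let $r$ be the dimension of its irreducible representation, so that $|G_x|=r^2$. The space $\Hom(\one,x^{\ot4})$ has dimension one or two, and it is a projective representation of $G_x$ with cocycle $\xi^{\pm4}$. Taking determinants shows that $\xi^8$ is a coboundary.

So $\xi$ is a coboundary on each Sylow subgroup $P$ of odd order. Inducing a one-dimensional $\xi$-representation from $P$ shows that $r$ divides $[G_x:P]$. Since $|P|$ divides $r^2$ and is prime to $[G_x:P]$, the subgroup $P$ is trivial.

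(ii) By Lemma \ref{lem:transp}\,(ii) and (iii), fermionic modules are the same as symplectic representations of $G$ on which $z=-1$. Now apply Theorems \ref{thm:1} and \ref{thm:2}.

(iii) A twist $\theta$ acts by a single scalar on $\Cc_1=\vect$. Hence $M_{Y,X}=\theta_Y^{-1}\ot\id_X$ for all $Y\in\Cc_0$. By \eqref{eq:mixed}, $\sigma^2$ then acts by module maps, and so it is central. But $A^2=\vartheta$ is $-\id$ on $V$, and therefore $V=0$. Conversely, if $V=0$, then $\sigma^2$ is central by Lemma \ref{lem:transp}\,(ii), and $\Cc$ is ribbon by \cite[Sect.\,4.5]{DR1}.
\end{proof}

\begin{remark}
(i) The centrality of $\sigma^2$, assumed in \cite{DR1} to obtain a ribbon structure, is not automatic. It fails for every non-semisimple braided datum in $\vect$.
\\[.3em]
(ii) Sweedler's Hopf algebra would require a one-dimensional symplectic space $V$. This explains the absence of a braiding found by computation in \cite[Sect.\,5.3]{DR1}.
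\\[.3em]
(iii) There are braided extensions over $\vect$ for which $\Cc_0$ is neither semisimple nor pointed. Conditions C1)--C4) are stable under tensor products. So we may take for $H_0$ the tensor product of an Ising datum with the non-commutative $16$-dimensional datum of \cite[Sect.\,5.4]{DR1}, and for $V$ two copies of the odd line of the Ising factor. Then $H$ is non-semisimple of dimension $128$ and has two-dimensional simple modules. Such categories lie outside the settings of \cite{Si} and \cite{Se}.
\end{remark}

\end{document}
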